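\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{The genus of sparse random graphs via their excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowden, Kang, and Krivelevich found the asymptotic genus of the random graph $G(n,m)$ between the critical window and $m=n^{1+o(1)}$. We give a short proof of their results. A deterministic lemma shows that the genus is close to half the excess whenever no small connected subgraph has two cycles, and the excess is computed by adding edges one at a time. The only results quoted about random graphs are the classical ones on the emergence of the giant component.

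We also give a direct proof of their `fragile genus' theorem, which states that adding $k\to\infty$ random edges to a connected graph of bounded degree forces genus $\Omega(k)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $G(n,m)$ be a uniformly random graph with vertex set $[n]$ and $m$ edges, and let $g(n,m)$ be its genus, i.e.\ the least genus of an orientable surface in which it embeds.

Archdeacon and Grable~\cite{AG} estimated the genus of dense random graphs, and R\"odl and Thomas~\cite{RT} treated the ranges $n^{1+1/(j+1)}\ll m\ll n^{1+1/j}$. At the sparse end, \L uczak, Pittel, and Wierman~\cite{LPW} showed that planarity is lost at $m=\frac n2+O(n^{2/3})$. Dowden, Kang, and Krivelevich~\cite{DKK} dealt with the three regions in between, and also studied the effect of adding random edges to a given graph.

Subsequently, Do, Erde, and Kang~\cite{DEK} obtained bipartite analogues, again by counting short cycles and components. Kang, Kang, Kim, and Oum~\cite{KKKO} extended the result on added edges to unbounded degrees and to other parameters, using the genus estimates of~\cite{DKK} as an input.

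The hardest region is the one just above the critical window. There, the proof in~\cite{DKK} rests on \L uczak's analysis of cycles~\cite{L91}, including a Poisson limit law for cycles with restricted neighbourhoods. It also quotes the asymptotic size of the $2$-core and the excess of the giant component. Our aim is to do without these tools, and to handle all three regions by the same argument.

\subsection{Main results}

We prove the four main theorems of~\cite{DKK}. The first three describe $g(n,m)$, in decreasing order of density. Here `whp' means with probability tending to $1$ as $n\to\infty$.

\begin{Theorem}\label{super}
If $n\ll m=n^{1+o(1)}$, then whp $(1-o(1))\frac m2\le g(n,m)\le\frac m2$.
\end{Theorem}

\begin{Theorem}\label{linear}
If $m\sim\lambda n$ for a constant $\lambda>\frac12$, then whp $g(n,m)=(1+o(1))\mu(\lambda)m$, where
\[
\mu(\lambda)=\frac1{4\lambda^2}\sum_{r=1}^\infty\frac{r^{r-2}}{r!}\left(2\lambda e^{-2\lambda}\right)^r+\frac12\left(1-\frac1\lambda\right).
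\]
On $(\frac12,\infty)$, the function $\mu$ is positive, increasing, and continuous, with limit $0$ at $\frac12$ and limit $\frac12$ at $\infty$.
\end{Theorem}

\begin{Theorem}\label{weak}
If $m=\frac n2+s$ with $s>0$ and $n^{2/3}\ll s\ll n$, then whp
\[
g(n,m)=(1+o(1))\frac{8s^3}{3n^2}.
\]
\end{Theorem}

The fourth is the fragile genus property.

\begin{Theorem}\label{fragile}
Fix $\Delta$, and let $H$ be a connected $n$-vertex graph whose degrees are at most $\Delta$. Let $R$ be a uniformly random graph on $V(H)$ with $k=k(n)\to\infty$ edges. Then whp the genus of $G=H\cup R$ satisfies $g(G)=\Theta(\max\{g(H),k\})$.
\end{Theorem}

\subsection{Techniques and outline of the paper}

As in~\cite{AG,RT,DKK}, the lower bounds come from Euler's formula and a shortage of short cycles, and as in~\cite{DKK} we pass to the $2$-core. The main change is that we bound the number of short cycles deterministically. If no small connected subgraph has two cycles, then the short cycles of the core lie far apart, and so only a few of them fit into it (Lemma~\ref{packing}).

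It remains to estimate the excess and the size of the core. Both are governed by the probability that a new edge has its two ends in components containing cycles. Summing this probability over time gives the excess. Applying it to the last edge bounds the core. The excess appears as an integral, from which the properties of $\mu$ are immediate.

Several ingredients are standard. The subgraph count in Lemma~\ref{moment} is the usual one (see~\cite[Chapter~5]{JLR}), and its consequence near the critical point is essentially Fact~8 of~\cite{L91}. Tracking the excess along the random graph process goes back at least to~\cite{L90,JKLP}. The estimates we derive for the excess and the core are known~\cite{ER,L90,L91}. Deleting a few edges to obtain high girth is an idea of Erd\H{o}s~\cite{E}.

Section~\ref{prelim} collects notation and basic facts. Sections~\ref{secsuper}--\ref{secfragile} prove the four theorems in order, and Section~\ref{discussion} contains some closing remarks.

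\section{Preliminaries}\label{prelim}

We first introduce the quantities to be tracked, and then record the standard facts that we need.

\subsection{Notation and definitions}

A graph $G$ has $|G|$ vertices, $e(G)$ edges, and genus $g(G)$. For a random variable $X$, the statement `$X=o(b)$ whp' means that $X/b\to0$ in probability. Throughout, $s=m-\frac n2$.

\begin{Definition}
A graph is \emph{complex} if it is connected and has more edges than vertices (equivalently, if it is connected and has at least two cycles).

The \emph{excess} $\ex(G)$ is the sum of $e(C)-|C|$ over the complex components $C$ of $G$.

The \emph{core} $K(G)$ is obtained from the union of the complex components by repeatedly deleting vertices of degree one.

We write $U(G)$ for the set of vertices whose component contains a cycle, and $u(G)$ for the size of this set.
\end{Definition}

Passing to the core changes neither the genus nor the excess, and every component of the core is complex. If $\tau(G)$ denotes the number of tree components, then
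\begin{equation}\label{trees}
\ex(G)=e(G)-|G|+\tau(G).
\end{equation}
A new edge with an end in a tree component reduces $\tau$ by one, and any other new edge leaves $\tau$ unchanged. Hence \emph{a new edge raises the excess by one if both its ends are in $U(G)$, and otherwise has no effect on it}.

Finally, let $\rho(t)=0$ for $0\le t\le\frac12$, and for $t>\frac12$ let $\rho=\rho(t)\in(0,1)$ solve $1-\rho=e^{-2t\rho}$. This equation can be written as $t=\frac12+\frac\rho4+\frac{\rho^2}6+\cdots$. Thus $\rho$ is continuous and non-decreasing, $\rho(t)\to1$ as $t\to\infty$, and
\begin{equation}\label{slope}
\rho\left(\tfrac12+y\right)\sim4y\quad\text{as }y\downarrow0.
\end{equation}

\subsection{Key facts}

The genus is additive over components, is unchanged by subdividing edges, and does not increase on taking subgraphs (see~\cite{MT}). We use Euler's formula in the following form.

\begin{Lemma}\label{euler}
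Every connected graph $F$ satisfies $2g(F)\le e(F)-|F|+1$. Every graph $F$ with no cycle of length less than $L$ satisfies
\[
2g(F)\ge e(F)-|F|-\frac{2e(F)}L.
\]
\end{Lemma}
\begin{proof}
We may assume that $F$ is connected, and both claims are trivial for trees. Otherwise, Euler's formula gives $2g(F)=e(F)-|F|+2-f$, where $f\ge1$ is the number of faces in an embedding of minimum genus. Every facial walk contains a cycle, so in the second claim $Lf\le2e(F)$.
\end{proof}

Let $c=\frac{2m}{n-1}$. Any $j$ given edges all lie in $G(n,m)$ with probability at most $(c/n)^j$, and this gives our basic first moment bound.

\begin{Lemma}\label{moment}
The probability that $G(n,m)$ has a complex subgraph with at most $\ell$ edges is at most $\frac1n\sum_{j\le\ell}j^2c^j$.
\end{Lemma}
\begin{proof}
A minimal complex graph is a theta graph, or two cycles sharing one vertex, or two disjoint cycles joined by a path. In each case it consists of a path and two further edges, one from each end of the path to a vertex on the path. So $K_n$ contains at most $n^{j-1}j^2$ such graphs with $j$ edges, and a union bound applies.
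\end{proof}

We quote one theorem about random graphs. Part~(i) is due to Erd\H{o}s and R\'enyi~\cite{ER}, and part~(ii) to Bollob\'as~\cite{B} and \L uczak~\cite{L90}; see also~\cite[Chapter~5]{JLR}.

\begin{Theorem}\label{giant}
(i) If $m\sim\lambda n$ for a constant $\lambda>\frac12$, then whp $(1-\rho(\lambda)+o(1))n$ vertices of $G(n,m)$ lie in tree components.

(ii) If $n^{2/3}\ll s\ll n$, then whp $G(n,m)$ has a unique largest component, which is complex and has $(4+o(1))s$ vertices.
\end{Theorem}

The following consequence is also well known, but we include the usual short argument.

\begin{Corollary}\label{ucor}
In both cases of Theorem~\ref{giant}, whp $u(G(n,m))=(1+o(1))\rho(m/n)n$.
\end{Corollary}
\begin{proof}
Case~(i) is immediate. In case~(ii), by~\eqref{slope} it suffices to show that the other components contribute $o(s)$ vertices to $U$. Condition on the largest component being a given complex graph with $\ell=(4+o(1))s$ vertices. What remains is $G(n',m')$, with $n'=n-\ell$ and $m'\le m-\ell$, conditioned on all components having fewer than $\ell$ vertices. Note that $c':=\frac{2m'}{n'-1}\le1-\frac sn$ for large $n$.

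In the unconditioned graph, counting paths shows that the component of a given vertex has expected order at most $\sum_{j\ge0}(c')^j\le n/s$. So the conditioning event fails with probability at most $n(n/s)/\ell^2=o(1)$, and may be ignored. Each vertex of $U$ starts a path whose last vertex has a further edge back to the path. Hence $\EE[u(G(n',m'))]\le\sum_j j(c')^j\le n^2/s^2=o(s)$, and Markov's inequality completes the proof.
\end{proof}

\section{$m=\omega(n)$: proof of Theorem~\ref{super}}\label{secsuper}

This section contains the comparison between genus and excess that will be used in all three regions.

\begin{Lemma}\label{packing}
Let $L$ be a positive integer, and suppose that $G$ has no complex subgraph with at most $2L$ edges. Then
\[
|2g(G)-\ex(G)|\le\frac{3e(K(G))}L.
\]
\end{Lemma}
\begin{proof}
We may replace $G$ by $K=K(G)$. Every component of $K$ is complex, and so has more than $2L$ edges. In particular, there are at most $e(K)/L$ components, and Lemma~\ref{euler} gives $2g(K)\le\ex(K)+e(K)/L$.

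For the lower bound, grow each cycle of $K$ of length less than $L$ into a connected subgraph of $K$ with exactly $L$ edges. The subgraphs grown from two different cycles are disjoint, since otherwise their union would be complex and have at most $2L$ edges. So there are at most $e(K)/L$ such cycles. Delete an edge from each of them, and apply Lemma~\ref{euler} to the remaining graph, to obtain
\[
2g(K)\ge e(K)-\frac{e(K)}L-|K|-\frac{2e(K)}L=\ex(K)-\frac{3e(K)}L.\qedhere
\]
\end{proof}

Away from the critical point, the trivial bound $e(K(G))\le e(G)$ will be enough.

\begin{Corollary}\label{crude}
If $1\le m\le n^{1+o(1)}$, then whp $2g(n,m)=\ex(G(n,m))+o(m)$.
\end{Corollary}
\begin{proof}
Fix $L$. Since $c\le n^{o(1)}$, Lemma~\ref{moment} shows that the hypothesis of Lemma~\ref{packing} holds whp. The error is then at most $3m/L$, and $L$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
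Applying Lemma~\ref{euler} to each component gives $2g(n,m)\le m$. The lower bound follows from Corollary~\ref{crude}, because $\ex(G(n,m))\ge m-n=(1-o(1))m$ by~\eqref{trees}.
\end{proof}

\section{$m\sim\lambda n$ for $\lambda>\frac12$: proof of Theorem~\ref{linear}}\label{seclinear}

We now compute the excess, in a form that will also serve in the next section.

Let $G_0\subset G_1\subset\cdots\subset G_m$ be obtained from the empty graph on $[n]$ by adding uniformly random new edges one at a time, so that $G_i$ is distributed as $G(n,i)$. Let $q_i$ be the conditional probability, given $G_0,\dots,G_i$, that the next edge has both ends in $U(G_i)$. Writing $u=u(G_i)$, for $m=O(n)$ we have
\begin{equation}\label{q}
\frac{\binom u2-m}{\binom n2}\le q_i\le\frac{\binom u2}{\binom n2-m}\le(1+o(1))\frac{u^2}{n^2}.
\end{equation}
In particular, $q_i\sim u^2/n^2$ uniformly for $u\ge n^{2/3}$.

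\begin{Lemma}\label{excess}
In both cases of Theorem~\ref{giant}, whp
\[
\ex(G(n,m))=(1+o(1))I,\qquad\text{where }I=n\int_{1/2}^{m/n}\rho(t)^2\,dt.
\]
\end{Lemma}
\begin{proof}
Fix a large integer $J$. For $-1\le j\le J$, let
\[
t_j=\frac12+\frac{js}{Jn},\qquad m_j=\lfloor t_jn\rfloor,\qquad r_j=\rho(t_j)^2.
\]
By~\eqref{slope}, $I=\Theta(s^3/n^2)$ and $r_j=\Theta(s^2/n^2)$ for each $j\ge1$.

At time $m_{-1}$, the parameter $c$ in Lemma~\ref{moment} is at most $1-\frac s{Jn}$. So a complex subgraph exists with probability at most $\frac2{n(1-c)^3}=O(n^2/s^3)=o(1)$, and whp the excess is still zero.

Next, apply Corollary~\ref{ucor} at the times $m_1,\dots,m_J$. Since $u(G_i)$ is non-decreasing in $i$, it follows from~\eqref{q} that whp
\begin{align*}
q_i&\le(1+o(1))r_1&&\text{for }m_{-1}\le i<m_1,\\
(1-o(1))r_j\le q_i&\le(1+o(1))r_{j+1}&&\text{for }m_j\le i<m_{j+1},\ 1\le j<J.
\end{align*}
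We can generate the process using independent uniform variables $\xi_i\in[0,1]$, in such a way that edge $i+1$ raises the excess exactly when $\xi_i<q_i$. For fixed $\alpha>0$ and $j\ge1$, the number of $i$ with $\xi_i<\alpha r_j$ in any one of the above intervals is binomial with mean $\Theta(s^3/n^2)\to\infty$, and so is whp asymptotic to its mean. Taking $\alpha$ close to $1$, we find that whp
\[
(1-o(1))\frac sJ\sum_{j=1}^{J-1}r_j\le\ex(G_m)\le(1+o(1))\frac sJ\left(r_1+\sum_{j=1}^Jr_j\right).
\]
Without the factors $1\pm o(1)$, these two bounds also enclose $I$, because $\rho$ is monotone. They differ by at most $2s\rho(m/n)^2/J=O(I/J)$, with an implied constant independent of $J$. As $J$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let
\[
\nu(\lambda)=\frac1{2\lambda}\int_0^\lambda\rho(t)^2\,dt.
\]
This is half the average of $\rho^2$ over $[0,\lambda]$. Since $\rho$ is continuous and non-decreasing, is positive exactly on $(\frac12,\infty)$, and tends to $1$, the function $\nu$ has all the properties claimed for $\mu$. By Lemma~\ref{excess} and Corollary~\ref{crude}, whp $g(n,m)=(1+o(1))\nu(\lambda)m$.

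It remains to check that $\nu=\mu$. By Cayley's formula, for fixed $r$ the expected number of tree components of order $r$ is
\[
\binom nr r^{r-2}\binom{\binom{n-r}2}{m-r+1}\bigg/\binom{\binom n2}m
\sim\frac n{2\lambda}\,\frac{r^{r-2}}{r!}\left(2\lambda e^{-2\lambda}\right)^r.
\]
At most $n/r$ components have order greater than $r$, so these limits may be summed over $r$. Then~\eqref{trees} gives $\EE[\ex(G(n,m))]/m\to2\mu(\lambda)$. But the bounded random variable $\ex(G(n,m))/m$ tends to $2\nu(\lambda)$ in probability, and so $\nu(\lambda)=\mu(\lambda)$.
\end{proof}

\section{$m=\frac n2+s$: proof of Theorem~\ref{weak}}\label{secweak}

In this region we need a better bound on the core, which we obtain by looking at the last edge of the process. Let $K=K(G_m)$, and let $A$ be the event that $u(G_m)\le5s$. By Corollary~\ref{ucor} and~\eqref{slope}, $A$ holds whp.

\begin{Lemma}\label{core}
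If $n^{2/3}\ll s\ll n$, then $\EE[e(K)\mathbf1_A]\le25s^2/n$ for all large $n$.
\end{Lemma}
\begin{proof}
Deleting one edge from $K$ creates no tree component. Indeed, if the edge is not a bridge, then its component still has at least as many edges as vertices. If it is a bridge, then each side is a graph with at least one edge and at most one leaf.

So if $A$ holds and the last edge lies in $K$, then this edge has both ends in $U(G_{m-1})$, and $u(G_{m-1})\le5s$. By~\eqref{q}, this has probability at most $(25+o(1))s^2/n^2$. Given $G_m$, the last edge is uniformly distributed among its $m$ edges. Hence $\EE[e(K)\mathbf1_A]\le(25+o(1))ms^2/n^2$, and $m\sim\frac n2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Fix $a>0$, and let $L=\lceil an/s\rceil$. For large $n$ we have $1\le c\le1+3s/n$, so $c^{2L}=O(1)$. By Lemma~\ref{moment}, the hypothesis of Lemma~\ref{packing} fails with probability $O(L^3/n)=O(n^2/s^3)=o(1)$. Thus, for any fixed $\epsilon>0$, Lemma~\ref{core} and Markov's inequality give
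\[
\PP\left[|2g(G_m)-\ex(G_m)|>\frac{\epsilon s^3}{n^2}\right]
\le\PP\left[e(K)\mathbf1_A>\frac{a\epsilon s^2}{3n}\right]+o(1)
\le\frac{75}{a\epsilon}+o(1).
\]
Since $a$ was arbitrary, whp $2g(G_m)=\ex(G_m)+o(s^3/n^2)$. Finally, by Lemma~\ref{excess} and~\eqref{slope}, whp
\[
\ex(G_m)=(1+o(1))\,n\int_0^{s/n}16y^2\,dy=(1+o(1))\frac{16s^3}{3n^2}.\qedhere
\]
\end{proof}

\section{The fragile genus: proof of Theorem~\ref{fragile}}\label{secfragile}

The proofs in~\cite{DKK,KKKO} contract connected pieces of the graph and apply Theorem~\ref{linear} to the resulting minor. We instead build a minor of large girth greedily, so that Lemma~\ref{euler} is all we need.

\begin{proof}[Proof of Theorem~\ref{fragile}]
Each new edge can be routed over a new handle, so $g(H)\le g(G)\le g(H)+k$. It therefore suffices to show that whp $g(G)\ge k/500$. If $k\ge6n$, then Lemma~\ref{euler} with $L=3$ gives $2g(R)\ge k/3-n\ge k/6$. So assume that $k<6n$.

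Let $M$ be a maximum matching of $R$, chosen uniformly at random, and let $h=|M|$. If the edges of $R$ are revealed in random order, then each of the first $\lfloor k/48\rfloor\le n/8$ edges is disjoint from all earlier ones with conditional probability at least $\binom{\lceil3n/4\rceil}2/\binom n2\ge\frac12$, for large $n$. Hence whp $h\ge k/100$. Condition on the set $S$ of the $2h$ vertices covered by $M$, where $h\ge k/100$. By symmetry, $M$ is now a uniformly random perfect matching of $S$.

Take a minimal subtree of $H$ containing $S$, and suppress all its vertices of degree two that are not in $S$. The resulting tree $T$ has maximum degree at most $\Delta$. Its leaves lie in $S$ and its vertices outside $S$ have degree at least three, so $|T|\le4h$.

Let $L=20$. Starting with $F=T$, reveal $M$ one edge at a time, each time choosing an unmatched vertex $v\in S$ and exposing its partner $w$. Add $vw$ to $F$ if $v$ and $w$ are at distance at least $L$ in the current graph $F$, and discard it otherwise.

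The degrees in $F$ never exceed $\Delta+1$, so at most $(\Delta+1)^L$ choices of $w$ lead to a discard. When $2j$ vertices are unmatched, $w$ is uniform among $2j-1$ of them. The expected number of discarded edges is therefore at most
\[
(\Delta+1)^L\sum_{j=1}^h\frac1{2j-1}=O(\log h).
\]
By Markov's inequality, whp the final graph satisfies $e(F)-|F|=(1-o(1))h$. It has at most $5h$ edges and no cycle of length less than $L$, and $G$ contains a subdivision of it. So, by Lemma~\ref{euler}, whp
\begin{equation}\label{last}
2g(G)\ge2g(F)\ge\left(1-\frac{10}L-o(1)\right)h.
\end{equation}
With $L=20$, this gives $g(G)\ge h/5\ge k/500$ whp.
\end{proof}

\section{Discussion}\label{discussion}

The proofs show that the three formulae for $g(n,m)$ are instances of a single one. In each region, whp
\[
g(n,m)=(1+o(1))\,\frac n2\int_{1/2}^{m/n}\rho(t)^2\,dt.
\]
This explains both the shape of $\mu$ and the constant $\frac83$.

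It is asked in~\cite{DKK} whether Theorem~\ref{fragile} can be sharpened to an asymptotic formula, and our proof does this in one case. If $k=o(n)$, then each edge of $R$ meets another with probability $o(1)$, so whp $h=(1-o(1))k$. Since~\eqref{last} holds for every fixed $L$, whp $g(G)\ge(\frac12-o(1))k$. When $H$ is a tree, Lemma~\ref{euler} also gives $g(G)\le\frac k2$. Hence whp $g(G)=(\frac12+o(1))k$ for every bounded-degree tree $H$ and $1\ll k\ll n$. We do not determine the constant for general $H$.

\begin{thebibliography}{99}

\bibitem{AG} D.~Archdeacon and D.~A.~Grable, The genus of a random graph, \emph{Discrete Math.} 142 (1995), 21--37.

\bibitem{B} B.~Bollob\'as, The evolution of random graphs, \emph{Trans. Amer. Math. Soc.} 286 (1984), 257--274.

\bibitem{DEK} T.~A.~Do, J.~Erde, and M.~Kang, Planarity and genus of sparse random bipartite graphs, arXiv:2005.03920.

\bibitem{DKK} C.~Dowden, M.~Kang, and M.~Krivelevich, The genus of the Erd\H{o}s-R\'enyi random graph and the fragile genus property, arXiv:1806.05468.

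\bibitem{E} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{JKLP} S.~Janson, D.~E.~Knuth, T.~\L uczak, and B.~Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993), 233--358.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KKKO} D.~Y.~Kang, M.~Kang, J.~Kim, and S.~Oum, Fragile minor-monotone parameters under a random edge perturbation, arXiv:2005.09897.

\bibitem{L90} T.~\L uczak, Component behavior near the critical point of the random graph process, \emph{Random Structures Algorithms} 1 (1990), 287--310.

\bibitem{L91} T.~\L uczak, Cycles in a random graph near the critical point, \emph{Random Structures Algorithms} 2 (1991), 421--439.

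\bibitem{LPW} T.~\L uczak, B.~Pittel, and J.~C.~Wierman, The structure of a random graph at the point of the phase transition, \emph{Trans. Amer. Math. Soc.} 341 (1994), 721--748.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{RT} V.~R\"odl and R.~Thomas, On the genus of a random graph, \emph{Random Structures Algorithms} 6 (1995), 1--12.

\end{thebibliography}

\end{document}
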